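# Listing Induced 4-Cycles in Subcubic Output-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a graph with $n$ nodes and $m$ edges, an induced 4-cycle can be detected combinatorially in time $\tilde O(n^{17/6})$ [Abboud, Akmal, Fischer '25], and all $t$ induced 4-node paths can be listed in time $O(n^3+t)$ [Agrawal, Komarath '26]. We ask which induced patterns can be listed in time that is truly subcubic in $n$ and near-linear in $t$.

Our main result is a randomized combinatorial algorithm that lists all $t$ induced 4-cycles in time $\tilde O(n^{3-1/64}+t)$. We also list all induced 4-node paths in time $\tilde O(n+mn^{2/3}+t)$. Under the Boolean Matrix Multiplication conjecture, this completes the classification for combinatorial algorithms: the patterns with subcubic output-linear listing are exactly the induced subgraphs of $P_4$, $C_4$ and $2K_2$.

The algorithm splits triples of nodes by the number of induced 4-cycles that contain them. If all triples of a cycle lie in few cycles, then its two diagonals have nearly the same common neighborhood, so they can be matched by locality-sensitive hashing. To go below cubic time, we compress the common neighborhoods along a partition into near-cliques.

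## 1 Introduction

Given a fixed pattern $H$ and a host graph $G$, the induced subgraph listing problem asks for all node sets of $G$ that induce a copy of $H$. We write $n$ and $m$ for the numbers of nodes and edges of $G$, and $t$ for the number of copies. An algorithm is *output-linear with overhead $T$* if it runs in time $\tilde O(T+t)$, where $\tilde O$ hides factors polylogarithmic in $n$. We denote the path and the cycle on $k$ nodes by $P_k$ and $C_k$.

For detection, the patterns with truly subcubic combinatorial algorithms are known. As usual, "combinatorial" is an informal term for algorithms that avoid fast matrix multiplication. Detection is as hard as triangle detection if $H$ or its complement contains a triangle [DVW19], and also if $H=C_5$ (folklore, see [DKS17]). On four or more nodes, this leaves $P_4$, $C_4$, and the complement $2K_2$ of $C_4$. An induced $P_4$ can be found in linear time [CPS85]. The case of $C_4$ remained open until Abboud, Akmal and Fischer [AAF25] solved it in time $\tilde O(n^{17/6})$.

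Fast detection does not by itself give output-linear listing, since the standard self-reduction loses a polynomial factor per reported copy. So the question has to be asked again for listing.

### 1.1 Induced 4-Cycles

For an edge $uv$, choose one node adjacent only to $u$ and one adjacent only to $v$. The four nodes induce $P_4$ or $C_4$. This lists both patterns in time $O(nm)$ plus their combined number [HKSS13]. However, a random split graph has $\Theta(n^4)$ induced paths $P_4$ and no induced 4-cycle.

The faster detection algorithms do not extend directly either. The $\tilde O(n^\omega)$-time algorithm of [WWWY15] relies on cancellations, and counting induced 4-cycles is as hard as counting 4-cliques [KKM00]. The algorithm of [AAF25] builds exact structure, such as large cliques with nested neighborhoods, and may stop at the first violation. A listing algorithm has to continue past the violations.

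> *4-Cycle Listing Question: Can all induced 4-cycles be listed in time $\tilde O(n^{3-\varepsilon}+t)$ for some $\varepsilon>0$?*

We show that the answer is yes.

### 1.2 Other Patterns

Hoàng, Kamiński, Sawada and Sritharan [HKSS13] asked whether $P_4$ can be listed with overhead $O(n^3)$. Agrawal and Komarath [AK26] recently achieved overhead $O(\min\{nm,m^{5/3}\})$, which is still cubic on dense graphs. They also listed $P_3$ in optimal time.

> *Subcubic Listing Question: Which patterns have a combinatorial output-linear listing algorithm with truly subcubic overhead?*

We answer this question under the Boolean Matrix Multiplication (BMM) conjecture, which states that no combinatorial algorithm, even a randomized one, multiplies Boolean $n\times n$ matrices in time $O(n^{3-\varepsilon})$.

### 1.3 Formal Statement of Results

Our algorithms are randomized and all time bounds hold in expectation. They output only true copies, each at most once, and with high probability they output all of them.

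**Theorem 1.1 (Main Result).** *A combinatorial algorithm lists all $t$ induced 4-cycles of an $n$-node graph in time $\tilde O(n^{3-1/64}+t)$.*

**Theorem 1.2.** *A combinatorial algorithm lists all $t$ induced paths $P_4$ in time $\tilde O(n+mn^{2/3}+t)$.*

**Corollary 1.3 (Classification).** *If $H$ is an induced subgraph of $P_4$, $C_4$ or $2K_2$, then its induced copies can be listed combinatorially in time $\tilde O(n^{3-1/64}+t)$. For every other $H$ and every $\varepsilon>0$, combinatorial listing in time $\tilde O(n^{3-\varepsilon}+t)$ would refute the BMM conjecture.*

### 1.4 Discussion

We know of no earlier algorithm, combinatorial or not, that lists induced 4-cycles with truly subcubic overhead. Theorem 1.2 improves polynomially on [AK26] whenever $m\ge n^{1+\Omega(1)}$.

Several of our tools come from earlier work.

- Grouping tuples by their number of extensions is the hyper-degree splitting of Bringmann and Gorbachev [BG24]. See also the light and heavy edges of [BPWZ14].
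- Our hashing is the bit sampling of Indyk and Motwani [IM98].
- Extracting cliques from common neighborhoods, and the fact that adjacent nodes have nested neighborhoods in a clique, are central to [AAF25]. We need approximate versions that tolerate $n^3$ induced 4-cycles.
- Replacing a matrix row by a nearby representative is known from Boolean matrix multiplication [BL01].
- We list differences of sets by string matching, as in [AK26].

The main new ingredients are the relation between hyper-degrees and Hamming distance (Lemma 2.1), and a way to avoid those common neighborhoods that are too expensive to compute (Definition 2.3 and Lemma 2.5).

Graphlet listing in terms of degeneracy is studied in [LGD26]. We have not compared its bounds with our warm-up bound, Lemma 2.2.

### 1.5 Open Problems

We did not optimize the constant $1/64$, and for $t=0$ our algorithm is slower than that of [AAF25]. We leave open whether the overhead can be reduced to the detection time, and whether randomness can be avoided. Our algorithm also uses far more than quadratic space.

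## 2 Proof Overview

This section states the main lemmas and derives Theorem 1.1 and Corollary 1.3 from them. We call an induced 4-cycle a *square*. Outside Section 7 and the proof of Corollary 1.3, $t$ is the number of squares of $G=(V,E)$.

### 2.1 The Diagonals of a Square

A *non-edge* is a pair of distinct non-adjacent nodes. We write $N(v)$ and $N[v]$ for the open and closed neighborhood of $v$. For a non-edge $e=\{a,c\}$ and any node $b$, let
$$Q(e):=N(a)\cap N(c),\qquad X(e,b):=Q(e)\setminus N[b].$$
We identify a square with the pair $\{e,f\}$ of its diagonals. Two non-edges $e,f$ form a square if and only if $f\subseteq Q(e)$. Let $t_e$ be the number of squares with diagonal $e$, and $t(z)$ the number of squares containing the node $z$. Then $\sum_e t_e=2t$ and $\sum_z t(z)=4t$.

If $b\in Q(e)$, then $X(e,b)$ is the set of nodes that complete the triple $e\cup\{b\}$ to a square. Its size is the *hyper-degree* of the triple. The *weight* of a square is the largest hyper-degree of its four triples.

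**Lemma 2.1.**

1. *If $\{e,f\}$ is a square of weight $x$, then $|Q(e)\,\triangle\, Q(f)|\le 4x$.*
2. *If $e,g$ are non-edges and $b\in g$, then $X(e,b)\subseteq Q(e)\setminus Q(g)$.*

*Proof.* Write $f=\{b,d\}$ and let $v\in Q(e)\setminus Q(f)$. If $v=b$ then $v\in X(e,d)$, and if $v=d$ then $v\in X(e,b)$. Otherwise $v$ lies outside $N[b]$ or outside $N[d]$. Hence $Q(e)\setminus Q(f)\subseteq X(e,b)\cup X(e,d)$, a set of size at most $2x$. Exchanging $e$ and $f$ gives the first claim. The second holds because $Q(g)\subseteq N(b)$. ∎

By the first claim, the diagonals of a square of weight $x$ are within distance $O(x)$. By the second, *any* nearby non-edge through $b$ gives a short list containing all of $X(e,b)$. For the triple of largest hyper-degree, the squares that we report pay for scanning this list. This already gives cubic overhead.

**Lemma 2.2.** *All squares can be listed in time $\tilde O(n^2+p+t)$, where $p=\sum_e|Q(e)|\le n^3$ is the number of induced paths $P_3$.*

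### 2.2 Below Cubic Time

Throughout, let $\lambda:=n^{1/32}$. We cannot hope to represent all sets $Q(e)$ in subcubic time. Already in split graphs, which have no squares, deciding which of these sets are empty is Boolean matrix multiplication. We therefore compute only a part of each set.

**Definition 2.3 (Index).** A *decomposition* of $G$ consists of a partition $V=K_1\cup\dots\cup K_k\cup L$ and, for each *block* $K_j$, a set $R_j\subseteq L$ and a linear order $\prec_j$ on $V$.

A non-edge $e=\{a,c\}$ with $a\prec_j c$ is *$j$-hidden* if $a,c\in R_j$ and no $y\in Q(e)\cap R_j$ satisfies $a\prec_j y\prec_j c$. Let $\operatorname{vis}(e)$ be the union of $L$ and all blocks $K_j$ for which $e$ is not $j$-hidden. We call $e$ *full* if $\operatorname{vis}(e)=V$. Since $R_j\subseteq L$, every non-edge $e\not\subseteq L$ is full.

An *index* stores a decomposition, all lists $Q(e)\cap L$, and which non-edges are $j$-hidden. It supports two operations:

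- $\mathrm{Compare}(e,e_0)$, for a full $e_0$, lists $(Q(e)\,\triangle\, Q(e_0))\cap\operatorname{vis}(e)$.
- $\mathrm{Root}(z)$ lists $X(e,z)\cap \operatorname{vis}(e)$ for every $e$ with $z\in Q(e)$.

The index is *efficient* if $\sum_e|Q(e)\cap L|=O(n^3/\lambda)$, Compare takes time $O(n/\lambda+|Q(e)\,\triangle\, Q(e_0)|)$, and Root takes time $\tilde O(n^3/\lambda+t(z))$.

**Lemma 2.4.** *There is a polynomial-time algorithm that always computes an index. If $t\le n^3$, then with high probability it takes time $\tilde O(n^3/\lambda)$ and the index is efficient.*

A square $\{e,f\}$ is *hidden* if $f\not\subseteq\operatorname{vis}(e)$ or $e\not\subseteq\operatorname{vis}(f)$. It is *visible* if it is neither hidden nor contained in $L$.

**Lemma 2.5.** *Given an index, all hidden squares can be listed with high probability. If the index is efficient, this takes time $\tilde O(n^3/\lambda+t)$.*

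**Lemma 2.6.** *Given an index, all visible squares can be listed with high probability. If the index is efficient, this takes time $\tilde O(n^3/\sqrt\lambda+t)$.*

Both procedures may report other squares as well.

### 2.3 Proof of the Main Result

*Proof of Theorem 1.1.* Algorithm A is Lemma 2.2. If $t>n^3$, it takes time $\tilde O(t)$.

Algorithm B computes an index, applies Lemma 2.2 to $G[L]$, and then applies Lemmas 2.5 and 2.6. Every square is contained in $L$, hidden or visible. So B is correct with high probability, for every value of $t$.

If $t\le n^3$, then the index is efficient with high probability. In that case $G[L]$ has $O(n^3/\lambda)$ induced paths $P_3$, and B takes time $\tilde O(n^3/\sqrt\lambda+t)=\tilde O(n^{3-1/64}+t)$.

Since $t$ is unknown, we interleave A and B and return the output of the one that finishes first. ∎

*Proof of Corollary 1.3.* Complementing $G$ takes time $O(n^2)$, so a pattern and its complement behave alike. The graphs with no triangle and no three independent nodes are $C_5$ and the induced subgraphs of $P_4$, $C_4$ and $2K_2$.

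Up to complementation, and apart from patterns with at most two nodes, we thus need algorithms for $P_3$, $P_4$ and $C_4$. The pattern $P_3$ is listed in time $\tilde O(n^2+t)$ by [AK26] (see Section 4.2). The other two are covered by Theorems 1.2 and 1.1.

For every remaining $H$, triangle detection reduces combinatorially to induced $H$-detection on $O(n)$ nodes, by [DVW19, Theorem 1.1] and, for $C_5$, [DKS17, Section 1.1]. A listing algorithm yields a detection algorithm: run it for ten times its time bound for $t=0$, and answer "no" exactly if it stops without output. Finally, truly subcubic combinatorial triangle detection refutes the BMM conjecture [WW18]. ∎

**Organization.** Section 3 proves Lemma 2.2 and introduces the random rounds that are used again later. Section 4 contains conventions and a data structure. Section 5 proves Lemma 2.4, Section 6 proves Lemmas 2.5 and 2.6, and Section 7 proves Theorem 1.2.

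## 3 Example: Listing with Cubic Overhead

A *round at scale $\Delta\ge1$* draws two independent random sets $T,S\subseteq V$. Each node joins $T$ independently with probability $1/(8\Delta)$, and joins $S$ independently with probability $1/\Delta$.

Two non-edges $e,g$ are in the same *bucket* if $Q(e)\cap T=Q(g)\cap T$. A *seed* is a triple $(e,b,z)$ with $b\in Q(e)$ and $z\in X(e,b)\cap S$. Let $\rho:=C\Delta\log n$ for a large constant $C$.

**Lemma 3.1.** *A round at scale $\Delta$ has the following properties.*

1. *With high probability over $T$, all $e,g$ in a common bucket satisfy $|Q(e)\,\triangle\, Q(g)|\le\rho$.*
2. *The diagonals of a square of weight at most $\Delta$ share a bucket with probability at least $1/2$.*
3. *Let $\{e,f\}$ be a square of weight $|X(e,b)|\in(\Delta/2,\Delta]$, where $b\in f$. With probability at least $1/6$, its diagonals share a bucket and there is a seed $(e,b,z)$.*
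4. *The expected number of seeds is $4t/\Delta$.*

*Proof.* A pair at distance more than $\rho$ shares a bucket with probability at most $\exp(-\rho/(8\Delta))$. A union bound over at most $n^4$ pairs gives (1).

In (2), the symmetric difference has size at most $4\Delta$ by Lemma 2.1, so $T$ meets it with probability at most $1/2$.

In (3), the set $S$ meets $X(e,b)$ with probability at least $1-\exp(-1/2)>1/3$, independently of $T$.

For (4), each square gives exactly one seed for each of its nodes in $S$. ∎

We use the data structure of Lemma 4.1. After near-linear preprocessing, it lists the symmetric difference of two stored sets in constant time per element.

*Proof of Lemma 2.2.* List all induced paths $P_3$ as in Section 4.2. This gives all sets $Q(e)$, which we preprocess by Lemma 4.1. Then run $O(\log n)$ rounds at every scale $\Delta\in\{1,2,4,\dots\}$ below $2n$.

In a round, compute the buckets by sorting, and preprocess the sets $Q(e)\cap S$ by Lemma 4.1. In each bucket, and for each endpoint $b$ of one of its members, fix a member $\pi(b)\ni b$. All this takes time $\tilde O(n^2+p)$.

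Now consider each non-edge $e$ and each $b\in Q(e)$ for which $\pi(b)$ is defined in the bucket of $e$.

- List $(Q(e)\,\triangle\, Q(\pi(b)))\cap S$. By Lemma 3.1(1), its expected size is at most $\rho/\Delta=O(\log n)$. By Lemma 2.1(2), this reveals whether a seed $(e,b,z)$ exists.
- If one exists, list $Q(e)\,\triangle\, Q(\pi(b))$ in time $O(\rho)$. This list contains $X(e,b)$, so we can report all squares containing $e\cup\{b\}$.

By Lemma 3.1(4), the second step costs $O(\rho t/\Delta)=\tilde O(t)$ in total. By Lemma 3.1(3), every square is reported with probability at least $1/6$ in each round of the scale that matches its weight. ∎

## 4 Preliminaries

### 4.1 Conventions

We work on a word RAM with $O(\log n)$-bit words, and assume that $n$ is larger than a suitable constant. When listing squares we store the adjacency matrix. Thus membership in $Q(e)$ can be tested in constant time, even if $Q(e)$ has not been computed. Every candidate is checked before it is reported, and duplicates are removed with a search tree.

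"With high probability" means with probability $1-n^{-c}$ for any desired constant $c$. This refers to the original $n$, also in the call on $G[L]$. All our procedures take polynomial time in the worst case, so we may assume such events when bounding expected running times.

### 4.2 Listing Symmetric Differences

**Lemma 4.1 (see [AK26, Section 4.3]).** *Let $h$ subsets of $V$ of total size $M$ be given. After $\tilde O(h+M)$ preprocessing, the symmetric difference of any two of them can be enumerated with constant delay.*

*Proof.* Sort the sets and concatenate them with distinct separators. Build a suffix array with constant-time longest common extension queries. To compare two sets, merge their lists, skipping each run of common elements with one query. After each query we either output an element or have reached the end of both lists. ∎

For an edge $uv$, the elements of $N[u]\,\triangle\, N[v]$ are exactly the nodes that extend $uv$ to an induced $P_3$. Scanning these sets for all edges lists each induced $P_3$ twice, in total time $\tilde O(n+m+p)$ [AK26].

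## 5 Constructing the Index

In this section we prove Lemma 2.4. We use the parameters
$$s:=\lceil n/\lambda\rceil,\qquad r:=n/\lambda^2,\qquad D:=n^{3/4}\lambda^3 .$$
We assume $t\le n^3$. This assumption and the high-probability events are used only to bound sizes and running times. The index is valid without them.

### 5.1 Blocks

**Lemma 5.1.** *In time $\tilde O(n^2)$ we can compute a partition $V=K_1\cup\dots\cup K_k\cup L$ in which every block has $s$ nodes and at most $n\lambda$ non-edges. With high probability, $\sum_e|Q(e)\cap L|\le4n^3/\lambda$.*

*Proof.* Start with $L=V$ and perform $C\lambda^2\log n$ trials. A trial draws a uniformly random pair $e$ of nodes. If $e$ is a non-edge and $|Q(e)\cap L|\ge s$, it takes any $s$ nodes of $Q(e)\cap L$. If these span at most $n\lambda$ non-edges, they are removed from $L$ and become a block. A trial costs $O(n+s^2)$, which gives the time bound.

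Suppose that currently $\sum_e|Q(e)\cap L|>4n^3/\lambda$. At most $2t/(n\lambda)\le 2n^2/\lambda$ non-edges have $t_e>n\lambda$, and they contribute at most $2n^3/\lambda$ to the sum. Non-edges with $|Q(e)\cap L|<s$ contribute at most $n^3/\lambda$. Hence at least $n^2/\lambda$ non-edges are of neither kind. Since $t_e$ is the number of non-edges inside $Q(e)$, drawing any of them creates a block. The trial therefore succeeds with probability at least $1/\lambda$.

At most $n/s\le\lambda$ trials can succeed, and the sum never increases. So with high probability it is at most $4n^3/\lambda$ at the end. ∎

We will often use $ks\le n$, $k\le\lambda$ and $kr\le n/\lambda$.

Write $N_j(v):=N(v)\cap K_j$. Let $\prec_j$ order the nodes by increasing $|N_j(v)|$, with ties broken arbitrarily. An edge $uv$ is *$j$-crossing* if both $N_j(u)\setminus N_j(v)$ and $N_j(v)\setminus N_j(u)$ have more than $r$ elements. If $u\prec_j v$, then the first of these two sets is no larger than the second. Therefore
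$$|N_j(u)\setminus N_j(v)|\le r\quad\text{for every edge $uv$ with $u\prec_j v$ that is not $j$-crossing.}\tag{1}$$

**Lemma 5.2.** *For each $j$, at most $8n\lambda^4$ edges are $j$-crossing.*

*Proof.* Let $uv$ be $j$-crossing. The sets $N_j(u)\setminus N[v]$ and $N_j(v)\setminus N[u]$ are disjoint, and each has more than $r-1$ elements. Both lie in $K_j$, so at least $(r-1)^2-n\lambda\ge r^2/2$ edges run between them. Each of these edges forms a square with $uv$. A square has four edges, so there are at most $8t/r^2\le8n\lambda^4$ crossing edges. ∎

### 5.2 Centers

Two nodes $u,v$ are *$j$-close* if $|N_j(u)\,\triangle\, N_j(v)|\le3r$.

**Lemma 5.3.** *In total time $\tilde O(n^3/\lambda)$ we can compute, for all $j$, sets $P_j\subseteq V$ and $R_j\subseteq L$ such that:*

1. *every $v\notin R_j$ is assigned a $j$-close center $p_j(v)\in P_j$;*
2. *$G[R_j]$ has maximum degree at most $D$;*
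3. *with high probability, $|P_j|=\tilde O(n/\lambda)$.*

*Proof.* Let $P$ consist of $C(n/\lambda)\log n$ independent random nodes. For every $j$, compare every node with every node of $P$ by brute force. This takes time $O(kn|P|s)=\tilde O(n^3/\lambda)$. A node that is $j$-close to some node of $P$ takes that node as its center.

Let $U_j$ be the set of all other nodes. Let $R_j$ consist of the nodes of $U_j\cap L$ that have degree at most $D$ in $G[U_j]$. Every node of $U_j\setminus R_j$ is its own center, and $P_j:=P\cup(U_j\setminus R_j)$. This ensures the first two properties.

For the third, we first bound the number of edges of $G[U_j]$. With high probability, every node of $U_j$ is $j$-close to at most $\lambda$ nodes. Partition $U_j$ into $O(\lambda)$ *levels* according to $\lfloor|N_j(v)|/r\rfloor$. By (1), an edge inside a level is $j$-crossing or has $j$-close endpoints. Hence the levels contain at most $8n\lambda^4+n\lambda\le9n\lambda^4$ edges in total.

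Now let $A\ne A'$ be levels with $h$ edges between them. By two applications of Cauchy–Schwarz, at least $h^4/(|A||A'|)^2$ tuples $(a_1,a_2,a_1',a_2')\in A^2\times A'^2$ have all four edges $a_ia'_{i'}$. Each such tuple repeats a node, contains an edge inside a level, or is a square. Their number is therefore
$$O(n^3+n\lambda^4\cdot n^2+t)=O(n^3\lambda^4).$$
Thus $h=O(n^{3/4}\lambda\sqrt{|A||A'|})$. Since $\big(\sum_A\sqrt{|A|}\big)^2=O(\lambda n)$, the graph $G[U_j]$ has $O(n^{7/4}\lambda^2)$ edges.

It follows that $O(n/\lambda)$ nodes have degree more than $D$ in $G[U_j]$. Moreover, each set $U_j\cap K_i$ spans $O(n^{7/4}\lambda^2)$ edges and at most $n\lambda$ non-edges, so it has $O(n^{7/8}\lambda)$ nodes. Summing over $i$ gives $|U_j\setminus L|=O(n^{7/8}\lambda^2)=O(n/\lambda)$. Hence $|U_j\setminus R_j|=O(n/\lambda)$. ∎

This completes the decomposition.

### 5.3 Common Neighborhoods

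**Lemma 5.4.** *All lists $Q(e)\cap L$ can be computed in time $\tilde O(n^3/\lambda)$.*

*Proof.* We list all induced paths $u,y,v$ with middle node $y\in L$. By Lemma 5.1, there are $O(n^3/\lambda)$ of them.

*Case 1: an endpoint lies in $L$.* List $N[u]\,\triangle\, N[y]$ for all edges $uy$ inside $L$. Every listed element gives an induced path whose middle node is $u$ or $y$, and hence lies in $L$. Each path arises at most twice.

*Case 2: $u\notin L$ and $v\in K_j$ for some $j$.* Then $u\notin R_j$, so $p:=p_j(u)$ is defined, and
$$v\in\big(N_j(y)\setminus N_j(p)\big)\cup\big(N_j(u)\,\triangle\, N_j(p)\big).$$
Precompute the first set for all $j$, $y$ and $p\in P_j$, and the second for all $j$ and $u\notin L$. This takes time $\tilde O(n^3/\lambda)$.

For each edge $uy$ with $y\in L$ and $u\notin L$, and for each $j$, scan both sets. Every scanned node that lies outside the second set and differs from $u$ completes an induced path with middle node $y$. So only $O(r)$ nodes per scan are wasted, which is $O(n^2kr)=O(n^3/\lambda)$ in total. ∎

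**Lemma 5.5.** *In time $\tilde O(n^3/\lambda)$ we can determine all $j$-hidden non-edges for all $j$, and compute a family $\mathcal F$ of sets of total size $\tilde O(n^3/\lambda)$. For every $j$ and every $e$ that is not $j$-hidden, we also obtain a pointer to a set $B_j(e)\in\mathcal F$ and a list $C_j(e)$ of at most $3r$ nodes. Both are contained in $K_j$, and*
$$(Q(e)\cap K_j)\,\triangle\, B_j(e)\subseteq C_j(e).\tag{2}$$

*Proof.* For each $j$, enumerate all two-edge paths in $G[R_j]$. This identifies the $j$-hidden non-edges. For every other non-edge $\{a,c\}\subseteq R_j$ with $a\prec_j c$, it gives a common neighbor $y\in R_j$ with $a\prec_j y\prec_j c$. For every edge $uv$ of $G[R_j]$, also compute both set differences of $N_j(u)$ and $N_j(v)$. These steps take time
$$O(knD^2+knDs)=O(n^{5/2}\lambda^7+n^{11/4}\lambda^3)=O(n^3/\lambda).$$

Now let $e=\{a,c\}$ not be $j$-hidden.

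*Case 1: an endpoint, say $a$, is not in $R_j$.* Set
$$B_j(e):=N_j(p_j(a))\cap N(c),\qquad C_j(e):=N_j(a)\,\triangle\, N_j(p_j(a)).$$
Then (2) holds. For each $j$ there are at most $n|P_j|$ sets of the first form and $n$ of the second, and each is computed once in time $O(s)$. The total is $\tilde O(n^3/\lambda)$.

*Case 2: $a,c\in R_j$, and neither $ay$ nor $yc$ is $j$-crossing.* Set
$$B_j(e):=N_j(a),\qquad C_j(e):=(N_j(a)\setminus N_j(y))\cup(N_j(y)\setminus N_j(c)).$$
The left side of (2) is $N_j(a)\setminus N_j(c)$, which is contained in $C_j(e)$. By (1), $|C_j(e)|\le2r$.

*Case 3: $a,c\in R_j$, and $ay$ or $yc$ is $j$-crossing.* Compute $B_j(e):=Q(e)\cap K_j$ by brute force and set $C_j(e):=\varnothing$. By Lemmas 5.2 and 5.3, at most $2D\cdot8n\lambda^4$ non-edges per block fall into this case. They cost
$$O(ks\cdot Dn\lambda^4)=O(n^{11/4}\lambda^7)=O(n^3/\lambda),$$
where we used $\lambda^8=n^{1/4}$.

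Writing down all lists $C_j(e)$ takes time $O(n^2kr)=O(n^3/\lambda)$. ∎

### 5.4 Proof of Lemma 2.4

Apply Lemmas 5.1 and 5.3–5.5. Preprocess $\mathcal F$ and the lists $Q(e)\cap L$ by Lemma 4.1.

For $\mathrm{Compare}(e,e_0)$, first list the symmetric difference inside $L$. Then, for every block $K_j\subseteq\operatorname{vis}(e)$, list $B_j(e)\,\triangle\, B_j(e_0)$, $C_j(e)$ and $C_j(e_0)$, and keep the nodes that lie in $Q(e)\,\triangle\, Q(e_0)$. By (2), the first list agrees with $Q(e)\,\triangle\, Q(e_0)$ on all of $K_j$ outside the other two lists. So nothing is missed, and $O(kr)=O(n/\lambda)$ steps are wasted.

For $\mathrm{Root}(z)$, first compute $B\setminus N[z]$ for every $B\in\mathcal F$ and every list $B=Q(e)\cap L$. This takes time $\tilde O(n^3/\lambda)$ and gives the answer inside $L$. Then, for every $e$ with $z\in Q(e)$ and every block $K_j\subseteq\operatorname{vis}(e)$, scan $B_j(e)\setminus N[z]$ and $C_j(e)$, and keep the nodes in $X(e,z)$. Again nothing is missed, and $O(n/\lambda)$ steps per non-edge are wasted. The output has size at most $\sum_{e:\,z\in Q(e)}|X(e,z)|=t(z)$. ∎

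## 6 Listing Squares from the Index

### 6.1 Hidden Squares

*Proof of Lemma 2.5.* Consider each non-edge $f$ and each of the at most two blocks $K_j$ that meet $f$. Extract $Q(f)\cap R_j$ from the stored list $Q(f)\cap L$, and sort it as $v_1\prec_j\dots\prec_j v_h$.

For each $i\le h$ and each power of two $w\le2h$, repeat the following $O(\log n)$ times. Draw a uniformly random integer $i'\in[i-w,i+w]$. If $v_{i'}$ exists and forms a non-edge with $v_i$, scan this whole window and report a square for every non-edge between $v_i$ and a node of the window.

If the window contains $q$ such nodes, then a draw triggers the scan with probability $q/(2w+1)$. Its expected cost is thus $O(1+q)$. The total for $f$ is $\tilde O(1+|Q(f)\cap L|+t_f)$, and summing over $f$ gives the time bound.

For correctness, let $\{e,f\}$ be hidden, say with $f\not\subseteq\operatorname{vis}(e)$. Then $e$ is $j$-hidden for some block $K_j$ that meets $f$. Hence $e=\{v_i,v_{i+g}\}$ in the corresponding list, for some $g\ge1$.

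By the definition of $j$-hidden, each of the $g-1$ nodes in between is non-adjacent to $v_i$ or to $v_{i+g}$. These two nodes are also non-adjacent to each other. So one of them has at least $(g+1)/2$ non-neighbors within $g$ positions. For this node and the power of two $w\in[g,2g)$, a draw triggers the scan with probability at least $1/8$. The scan reports $\{e,f\}$. ∎

### 6.2 Buckets for Visible Squares

Let $\Delta_0$ be the power of two in $[n^{1/3},2n^{1/3})$, and let $\Delta_1:=n/\sqrt\lambda$. We use rounds at the scales $\Delta\in\{\Delta_0,2\Delta_0,4\Delta_0,\dots\}$ below $2n$. The expected size of $T$ is at most $n^{2/3}$, so the buckets can be computed by brute force in time $\tilde O(n^{8/3})$.

Discard all buckets without a full member. A visible square is not contained in $L$, so it has a full diagonal. Hence a bucket containing both of its diagonals is kept.

For each remaining bucket $\mathcal B$, fix a full member $e_0$ and write $Z:=Q(e_0)$. Let $W$ be the set of endpoints of members of $\mathcal B$. For each $v\in W$, fix a member $\pi(v)\ni v$, choosing a full one whenever possible. For $e\in\mathcal B$ and $v\in W$, define
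$$Y_e:=(Q(e)\setminus Z)\cap\operatorname{vis}(e),\qquad M_v:=(Z\setminus N[v])\cap\operatorname{vis}(\pi(v)).$$

**Lemma 6.1.** *Let $\{e,f\}$ be a visible square with $e,f\in\mathcal B$ and $f=\{b,d\}$. If $d\notin Z$ then $d\in Y_e$, and if $d\in Z$ then $d\in M_b$.*

*Proof.* We have $d\in Q(e)\cap\operatorname{vis}(e)$, which gives the first claim. For the second, $d\notin N[b]$, so it remains to show $d\in\operatorname{vis}(\pi(b))$. This is clear if $\pi(b)$ is full. Otherwise, by the choice of $\pi(b)$, the member $f\ni b$ is not full either. Then $d\in L\subseteq\operatorname{vis}(\pi(b))$. ∎

For the running times we assume that the index is efficient and that the event of Lemma 3.1(1) holds. Together with Lemma 2.1(2), applied to $g=\pi(v)$, this gives
$$|Q(e)\,\triangle\, Z|\le\rho,\qquad |X(e,v)|\le\rho,\qquad |Z\setminus N[v]|\le\rho\qquad\text{for all }e\in\mathcal B,\ v\in W.\tag{3}$$
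In particular, $|Y_e|,|M_v|\le\rho$. Each of these sets is obtained in time $O(n/\lambda+\rho)$ by filtering the output of $\mathrm{Compare}(e,e_0)$ or $\mathrm{Compare}(\pi(v),e_0)$.

If $\Delta\le\Delta_1$, we compute all these sets at the start of the round. Since $|W|\le2|\mathcal B|$, this takes time $\tilde O(n^3/\sqrt\lambda)$ over all buckets. If $\Delta>\Delta_1$, we compute a set whenever it is needed, in time $O(n/\lambda+\rho)=O(\rho)$. In both cases, each use of $Y_e$ or $M_v$ costs $O(\rho)$.

### 6.3 Squares of Small Weight

**Lemma 6.2.** *In a round at scale $\Delta_0$, all visible squares whose diagonals share a bucket can be reported in time $\tilde O(n^3/\sqrt\lambda+t)$.*

*Proof.* For each $e\in\mathcal B$, test the following candidates for the other diagonal:

1. all pairs $\{b,d\}$ with $b\in Y_e\cap W$ and $d\in Y_e\cup M_b$;
2. all members of $\mathcal B$ that are contained in $Z$, taken from a list computed once per bucket.

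Let $\{e,f\}$ be a visible square with $e,f\in\mathcal B$. If $f\subseteq Z$, then $f$ is a candidate of the second kind. Otherwise let $b\in f\setminus Z$. Lemma 6.1, applied to both nodes of $f$, shows that $f$ is a candidate of the first kind.

There are $O(\rho^2)$ candidates of the first kind. A candidate of the second kind forms a square with $e$ unless it has an endpoint $v\in Z\setminus Q(e)$. By (3), there are at most $\rho$ such nodes $v$, and each lies in at most $|Z\setminus N[v]|\le\rho$ candidates. So the cost for $e$ is $O(\rho^2+t_e)=\tilde O(n^{2/3}+t_e)$. ∎

### 6.4 Squares of Large Weight

Call a seed $(e,b,z)$ *relevant* if $e$ lies in a remaining bucket and $b\in W\cap\operatorname{vis}(e)$, where $W$ belongs to that bucket.

**Lemma 6.3.** *In a round at scale $\Delta>\Delta_0$, all relevant seeds can be found in time $\tilde O(n^3/\sqrt\lambda+t)$.*

*Proof.* *Case 1: $\Delta>\Delta_1$.* Call $\mathrm{Root}(z)$ for every $z\in S$. This lists all seeds $(e,b,z)$ with $b\in\operatorname{vis}(e)$. The expected size of $S$ is at most $\sqrt\lambda$, which gives the bound.

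*Case 2: $\Delta\le\Delta_1$.* For each bucket, compute the following lists by brute force:

- $W_z:=(W\cap Z)\setminus N[z]$ for each $z\in S$;
- $S_v:=(S\cap Z)\setminus N[v]$ for each $v\in W$;
- $S\cap Q(e)$ and $S_e:=(S\cap Q(e))\setminus Z$ for each $e\in\mathcal B$.

This costs $O(|\mathcal B|(1+|S|))$ per bucket, and thus $O(n^{8/3})$ in total. Now fix $e\in\mathcal B$.

To find the relevant seeds with $b\in Z$, scan $W_z$ for every $z\in S\cap Q(e)$. A scanned pair $(b,z)$ gives a seed unless $b\in (W\cap Z)\setminus Q(e)$. By (3), there are at most $\rho$ such nodes $b$. Each of them is scanned $|S\cap X(e,b)|$ times, which is at most $\rho/\Delta$ in expectation. So the expected number of wasted steps is at most $\rho^2/\Delta$.

A relevant seed with $b\notin Z$ has $b\in Y_e\cap W$ and $z\in S_e\cup S_b$. We test all such pairs. By (3), their expected number is at most $2\rho^2/\Delta$.

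Both expectations use that $S$ is independent of the buckets. Since $\rho^2/\Delta=\tilde O(\Delta_1)$, the total over all $e$ is $\tilde O(n^2\Delta_1)=\tilde O(n^3/\sqrt\lambda)$, plus constant time for each of the at most $4t$ seeds. ∎

### 6.5 Proof of Lemma 2.6

Run $O(\log n)$ rounds at each scale. At scale $\Delta_0$, apply Lemma 6.2. By Lemma 3.1(2), each round reports any given visible square of weight at most $\Delta_0$ with probability at least $1/2$.

At a scale $\Delta>\Delta_0$, find the relevant seeds by Lemma 6.3. For each relevant seed $(e,b,z)$, test all $d\in Y_e\cup M_b$ and report the squares $\{e,\{b,d\}\}$. By Lemma 3.1(4), these tests take expected time $O(\rho t/\Delta)=\tilde O(t)$.

Let $\{e,f\}$ be a visible square of weight $|X(e,b)|\in(\Delta/2,\Delta]$, where $f=\{b,d\}$. By Lemma 3.1(3), with probability at least $1/6$ its diagonals share a bucket and a seed $(e,b,z)$ exists. This seed is relevant, because $b\in f\subseteq W\cap\operatorname{vis}(e)$. By Lemma 6.1, $d\in Y_e\cup M_b$, so the square is reported.

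Hence all visible squares are reported with high probability. This conclusion did not use the efficiency of the index. There are $O(\log^2 n)$ rounds, so with an efficient index the total time is $\tilde O(n^3/\sqrt\lambda+t)$. ∎

## 7 Listing Induced Paths

Here $t$ is the number of induced paths $P_4$. The hyper-degree of a triple is now the number of nodes that complete it to an induced $P_4$, in any position. The weight of a path is the largest hyper-degree of its four triples. The following is the analogue of Lemma 2.1.

**Lemma 7.1.** *If $abcd$ is an induced path of weight $x$, then $N(a)\,\triangle\, N(d)$ and $N(b)\,\triangle\, N(c)$ have at most $4x$ elements each.*

*Proof.* We show that every node $v$ in one of these sets completes some triple of the path. This is clear if $v$ lies on the path. Otherwise, its set of neighbors on the path is none of $\varnothing$, $\{a,d\}$, $\{b,c\}$ and $\{a,b,c,d\}$. Up to reversing the path, six cases remain:

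| Neighbors of $v$ on the path | Induced path |
|---|---|
| $\{a\}$ | $vabc$ |
| $\{b\}$ or $\{a,b\}$ | $vbcd$ |
| $\{a,c\}$ or $\{a,b,c\}$ | $avcd$ |
| $\{a,b,d\}$ | $avdc$ |

Each of the four triples is completed by at most $x$ nodes. ∎

We also use a result of Agrawal and Komarath.

**Lemma 7.2 ([AK26, Lemmas 3 and 4]).** *The $q$ induced paths $P_4$ containing a given node can be listed in time $O(n+m+q)$.*

*Proof of Theorem 1.2.* Delete isolated nodes, so that $n\le2m$. Test adjacency by binary search, and preprocess the neighborhoods by Lemma 4.1. Let $\Delta_0$ be as in Section 6.2.

*Small weight.* For every edge $bc$, list $N(b)\,\triangle\, N(c)$, stopping after $4\Delta_0$ elements, and test all pairs of listed nodes as endpoints. By Lemma 7.1, this finds every path of weight at most $\Delta_0$. It takes time $\tilde O(mn^{2/3})$.

*Large weight.* For every power of two $\Delta$ with $\Delta_0<\Delta<2n$, repeat the following $O(\log n)$ times. Sample each node with probability $1/\Delta$, and apply Lemma 7.2 to each sampled node $z$. For each path found, let $U$ be the triple of its nodes other than $z$. For each pair $u,u'\in U$, list $N(u)\,\triangle\, N(u')$, stopping after $4\Delta$ elements, and test which of them complete $U$. One repetition takes expected time
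$$\tilde O\big((n/\Delta)\,m+(4t/\Delta)\,\Delta\big)=\tilde O(mn^{2/3}+t).$$

Let $abcd$ have weight in $(\Delta/2,\Delta]$, attained by the triple $U$. With probability more than $1/3$, some sampled node completes $U$, and then $U$ is processed. If the node missing from $U$ is $a$ or $d$, then $b,c\in U$ and the missing node lies in $N(b)\,\triangle\, N(c)$. Otherwise $a,d\in U$ and it lies in $N(a)\,\triangle\, N(d)$. By Lemma 7.1, the set in question is listed completely, so the path is reported. ∎
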